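\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\alg}{\mathfrak{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}

\title{On uniqueness of microstructure identification\\ in random porous media from diffusion NMR signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what the diffusion weighted nuclear magnetic resonance (NMR) signal reveals about a statistically homogeneous porous medium. Laun and Kuder asked this for open non-periodic pore spaces, for permeable boundaries, and for ensembles of different pores. We prove two uniqueness results. (a) The complex signal determines the joint law of the pore containing a typical spin, its membranes, their permeability and the diffusion tensor. (b) For impermeable walls and known constant diffusivity in dimension $d\le3$, the modulus of the signal determines the law of the pore up to one global point reflection. The latter fails for $d\ge4$, but holds in all dimensions if the walls are $C^1$. Pores may be unbounded, and no periodicity, ergodicity or genericity is assumed. Smooth gradients of arbitrarily small amplitude on an arbitrarily short time interval suffice.
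\end{abstract}

\section{Introduction}

Diffusion NMR probes structures far below the resolution of an MR image. Spins diffuse among walls and membranes and acquire a phase from a time dependent field gradient. The signal is the average of the resulting phase factors over the whole sample, see, e.g., \cite{Torrey,Grebenkov}. We study the inverse problem of recovering the microstructure from this average.

For a single closed pore, much is known. Two narrow, well separated gradient pulses yield the modulus of the Fourier transform of the pore, cf.~\cite{Callaghan}. Its phase is accessible by a long and a narrow pulse \cite{LKSS} or by three narrow pulses \cite{SWC,KL}, and has also been retrieved numerically from the modulus \cite{Demberg}. A further sequence gives the full diffusion propagator of a closed pore, which may contain membranes \cite{Ozarslan}. For ensembles of different pores these methods return certain averages, cf.~\cite{KN,LKprofiles,Ozarslan}. Open pore spaces were treated in the periodic case in \cite{LKlattice}, by means of a Gaussian approximation of the long time propagator.

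In the discussion section of \cite{LKlattice}, Laun and Kuder pose two open questions: how much information can be retrieved about open, non-periodic domains with impermeable boundaries, and how much about domains with permeable boundaries? In \cite[Section 4]{LKprofiles} they also ask about ensembles of differently shaped pores, and whether short pulses can be avoided. The methods above rely on equilibration within a bounded pore or on Bragg peaks. An open disordered medium offers neither.

We answer these questions on the level of uniqueness from exact data, for two kinds of observations.
\begin{itemize}
\item The \emph{complex signal} determines the law of the whole connected structure around a typical spin: walls, membranes, permeability and diffusion tensor (Theorem~\ref{thm:complex}). Since the signal depends on this law only, nothing more can be recovered. For an ensemble of closed pores one obtains the full distribution of shapes.
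\item For impermeable walls in dimension $d\le3$, already the \emph{modulus of the signal} determines the law of the pore, up to the unavoidable reflection $x\mapsto-x$ (Theorem~\ref{thm:modulus}). This is the harder result. It is relevant because bulk motion easily corrupts the measured phase. The squared modulus is the signal of the sum of two independent diffusions, one in the medium and one in a reflected copy, and the task is to separate them.
\end{itemize}
Both results use all smooth refocused waveforms below a given amplitude on a given time interval. We do not prove stability estimates, and we make no claim for finite parameter families of waveforms.

The proofs combine several known ideas. We work with the environment seen from the particle \cite{PV}, the mass transport principle \cite{AL}, and exponential weights \cite{Davies}. Theorem~\ref{thm:complex} rests on paths that return to points already visited, a mechanism used for random walks in i.i.d.\ environments in \cite{AE}. For Theorem~\ref{thm:modulus} we borrow from the boundary control method \cite{Belishev} the description of a metric neighborhood as the span of waves, and then solve a rigidity problem for pairs of domains.

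Subsection~\ref{sec:setting} specifies the model. In Section~\ref{sec:forward} we express the signal by semigroups and compute their limit for short and strong encodings. The two uniqueness results are proven in Subsections~\ref{sec:complex} and~\ref{sec:modulus}. Three auxiliary proofs are deferred to the appendix.

\subsubsection*{Notation}
\begin{itemize}
\item $\ball_r$ is the open ball of radius $r$ about the origin, $[x,y]$ is a closed segment, and $\one[\,\cdot\,]$ is an indicator.
\item For an open set $A\subseteq\R^d$ we write $d_A(x)=\operatorname{dist}(x,\R^d\setminus A)\in[0,\infty]$.
\item $\psi_\eps$ is a standard even, nonnegative mollifier supported in $\ball_\eps$.
\item A function and the operator of multiplication by it are denoted by the same symbol.
\end{itemize}

\subsection{Problem setting}\label{sec:setting}

A \textbf{medium} $\omega=(A,\Gamma,D,\kappa)$ consists of the following.
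\begin{itemize}
\item The \emph{pore} $A\subseteq\R^d$ is a connected open set, possibly unbounded. Each point of the wall $\partial A$ is the vertex of a truncated open cone disjoint from $A$. No uniformity is required, so all locally Lipschitz domains are included.
\item The \emph{membranes} form a relatively closed, possibly empty set $\Gamma\subset A$, and we put $U=A\setminus\Gamma$. The set $\Gamma_0\subseteq\Gamma$ of points near which $\Gamma$ is a Lipschitz hypersurface is dense in $\Gamma$, and $U\cup\Gamma_0$ is connected.
\item The \emph{diffusion tensor} $D$ is continuous and symmetric on $U$, with $cI\le D\le I$ for some $c=c(\omega)>0$. Any common upper bound can be normalized to one by rescaling time.
\item The \emph{permeability} $\kappa$ is continuous and positive on $\Gamma_0$.
\end{itemize}
With the gyromagnetic ratio absorbed into the gradient $G$, the transversal magnetization solves the \textbf{Bloch-Torrey equation}
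\begin{equation}\label{BT}
\partial_tM=\nabla\cdot(D\nabla M)-i\,G(t)\cdot x\,M\quad\text{in }U,\qquad M(0)=1 .
\end{equation}
There is no flux through $\partial A$, and the flux through $\Gamma_0$ is $\kappa$ times the jump $[M]$. That is, diffusion is generated by $-L$, where $L$ is the operator in $L^2(U)$ associated with the irreducible Dirichlet form
\[
\mathcal E(u)=\int_UD\nabla u\cdot\nabla u\,dx+\int_{\Gamma_0}\kappa\,[u]^2\,dS
\]
on $\{u\in H^1(U):\mathcal E(u)<\infty\}$. The kernel $p_t(x,y)=p^\omega_t(x,y)$ of $e^{-tL}$ is the \emph{propagator}. We extend it by zero outside $U\times U$.

Let $\mathcal X$ be the set of media with $0\in U$, equipped with the $\sigma$-algebra generated by the values of the propagator at rational arguments. These values determine the medium, see Lemma~\ref{lem:propagator}. For $x\in U$, let $\theta_x\omega\in\mathcal X$ be the medium translated by $-x$. A \textbf{random medium} is a probability measure $\mu$ on $\mathcal X$ such that
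\begin{equation}\label{stationary}
\int\one[v\in U]\,f(\theta_v\omega)\,d\mu=\int\one[-v\in U]\,f(\omega)\,d\mu
\qquad\text{for all }v\in\R^d\text{ and measurable }f\ge0 .
\end{equation}
This says that the origin is the position of a typical spin. The two main examples are
\begin{itemize}
\item the connected structure containing the origin in a stationary random porous material, conditioned on the origin lying in the fluid;
\item an arbitrary ensemble of bounded pores, with the origin uniformly distributed in the fluid of the chosen pore.
\end{itemize}
We call $\mu$ \emph{impermeable} if $\Gamma=\emptyset$ and $D=I$ almost surely. The image of $\mu$ under the reflection $x\mapsto-x$ is denoted by $\mu^-$.

To describe the \textbf{observations}, draw $\omega$ from $\mu$ and let $X$ be the Markov process with $X_0=0$ and transition densities $p^\omega$. By Proposition~\ref{prop:semigroup} it can be taken to have continuous paths. Fix any $T>0$ and $g_0>0$, and let
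\[
\mathbb G=\Bigl\{G\in C_c^\infty((0,T);\R^d):\ \int_0^TG\,dt=0,\ \|G\|_\infty\le g_0\Bigr\}.
\]
The signal is
\begin{equation}\label{signal}
S_\mu(G)=\E\exp\Bigl(-i\int_0^TG(t)\cdot X_t\,dt\Bigr),\qquad G\in\mathbb G ,
\end{equation}
where $\E$ averages over both the medium and the path. This is the usual Feynman-Kac expression for the sample average of $M(T)$ in \eqref{BT}, cf.~\cite{Grebenkov} and \cite[(1), (6), (8)]{LKlattice}. Note that $S_{\mu^-}=\overline{S_\mu}$. The inverse problem is to recover $\mu$ from $S_\mu$ or from $|S_\mu|$.

\section{The forward problem}\label{sec:forward}

\subsection{The propagator of a given medium}

We use the following standard facts, see, e.g., \cite{Moser} for interior regularity and \cite{Davies} for weighted estimates and conservation of mass. The propagator is symmetric, is continuous and positive on $(0,\infty)\times U\times U$, and satisfies the Chapman-Kolmogorov identity. In particular, $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$. Moreover, $\int p_t(x,y)\,dy=1$ for $x\in U$, and
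\begin{equation}\label{davies}
\iint h(x)\,p_t(x,y)\,e^{\eta\cdot(y-x)}f(y)\,dy\,dx\le e^{t|\eta|^2}\|h\|_{L^2(U)}\|f\|_{L^2(U)},
\qquad f,h\ge0,\ \eta\in\R^d .
\end{equation}
The membranes do not affect the usual proofs of the last two facts, since the weights and cutoff functions have no jump across $\Gamma$.

\begin{lemma}\label{lem:propagator}
A medium is determined by the values of its propagator at rational arguments. The quantities $d_A(x)$, $d_U(x)$, $p^\omega_t(x,y)$ and $\theta_x\omega$ are jointly measurable in all their arguments.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:propagator}.
\end{proof}

\subsection{Semigroups for a random medium}\label{sec:semigroups}

For a function $f$ on $\mathcal X$ we write $f_\omega(x)=f(\theta_x\omega)$ if $x\in U$, and $f_\omega(x)=0$ otherwise. By \eqref{stationary}, the shifts $(\tau_vf)(\omega)=f_\omega(v)$ are partial isometries of $L^2(\mu)$ with $\tau_v^*=\tau_{-v}$. Integrating \eqref{stationary} over $v$ gives the mass transport identity
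\begin{equation}\label{mtp}
\int\!\!\int_UF(\omega,x)\,dx\,d\mu=\int\!\!\int_UF(\theta_x\omega,-x)\,dx\,d\mu,\qquad F\ge0 .
\end{equation}
For $a>0$, let $Z_\omega(x)=\int_Ue^{-a|x-z|}\,dz$ and $w_\omega(x)=(e^{-a|x|}/Z_\omega(x))^{1/2}$. Choosing $F(\omega,x)=f(\omega)e^{-a|x|}/Z_\omega(0)$ in \eqref{mtp}, we obtain
\begin{equation}\label{average}
\int f\,d\mu=\int\!\!\int_Uf_\omega(x)\,w_\omega(x)^2\,dx\,d\mu,
\qquad\text{where }\ w_\omega(x)\le e^{a|x-y|}w_\omega(y).
\end{equation}
Hence a measurable property that holds for $\theta_x\omega$, for every $\omega$ and almost every $x\in U$, holds $\mu$-almost surely. For example, for bounded $f$, any fixed $v$ is almost surely a Lebesgue point of $f_\omega$.

For $\psi\in C_c^\infty(\R^d)$ and $h\in L^2(\mu)$ we define $\psi*h=\int\psi(-x)\,\tau_xh\,dx$. Then
\begin{equation}\label{convolution}
\|\psi*h\|\le\|\psi\|_{L^1}\|h\|,\qquad
\langle f,\psi*h\rangle=\int\overline{h(\omega)}\int f_\omega\overline\psi\,dx\,d\mu,\qquad
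\psi_\eps*h\to h\ \text{ in }L^2(\mu).
\end{equation}
The last assertion follows for bounded $h$ from the Lebesgue point property, and in general by density. For $k\in\mathbb C^d$, let
\[
(P^k_tf)(\omega)=\int p^\omega_t(0,y)\,e^{ik\cdot y}f_\omega(y)\,dy .
\]

\begin{proposition}\label{prop:semigroup}
The operators $P_t^k$, $t\ge0$, form a strongly continuous semigroup on $L^2(\mu)$. They are entire in $k$ and satisfy
\begin{equation}\label{bound}
\|P_t^k\|\le e^{t|\operatorname{Im}k|^2},\qquad (P_t^k)^*=P_t^{\bar k}.
\end{equation}
Moreover, $\E\,e^{\eta\cdot(X_t-X_s)}\le e^{|t-s||\eta|^2}$ for $\eta\in\R^d$, and $X$ has a continuous version.
\end{proposition}
\begin{proof}
It suffices to prove the bound for $k=-i\eta$ and $f,h\ge0$. Insert the factor $e^{-a|y|}$ into the definition of $P_t^k$. By \eqref{average}, the modified value of $\langle P^k_tf,h\rangle$ is at most
\[
\int\!\!\iint (w_\omega h_\omega)(x)\,p_t^\omega(x,y)\,e^{\eta\cdot(y-x)}(w_\omega f_\omega)(y)\,dy\,dx\,d\mu .
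\]
By \eqref{davies}, the Cauchy-Schwarz inequality and \eqref{average}, this is at most $e^{t|\eta|^2}\|h\|\|f\|$. Now let $a\searrow0$.

The formula for the adjoint follows from \eqref{mtp} and symmetry of $p$. The semigroup law follows from the Chapman-Kolmogorov identity, and holomorphy from dominated convergence. For $s<t$ we have $\E\,e^{\eta\cdot(X_t-X_s)}=\langle P_s^0P_{t-s}^{-i\eta}1,1\rangle$. This gives the moment bound, and Kolmogorov's criterion gives a continuous version.

Since $e^{-tL}$ is strongly continuous on $L^1(U)$, \eqref{average} shows that $\langle P_t^0f,h\rangle\to\langle f,h\rangle$ as $t\to0$ for bounded $f,h$. For contractions this implies strong convergence. Finally, $\|(P_t^k-P_t^0)f\|^2\le\|f\|_\infty^2\,\E|e^{ik\cdot X_t}-1|^2\to0$.
\end{proof}

Let $k_1,\dots,k_m\in\R^d$, $k_0=k_{m+1}=0$, and $s_j=t_1+\dots+t_j$ with $t_j>0$. By the Markov property, the train of narrow pulses $G=\sum_{j=0}^m(k_{j+1}-k_j)\delta_{s_j}$ has the signal
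\begin{equation}\label{narrow}
\E\exp\Bigl(i\sum_{j=1}^mk_j\cdot(X_{s_j}-X_{s_{j-1}})\Bigr)=\langle P^{k_1}_{t_1}\cdots P^{k_m}_{t_m}1,1\rangle .
\end{equation}

\begin{lemma}\label{lem:narrow}
The function $S_\mu$ on $\mathbb G$ determines all the numbers \eqref{narrow}, and $|S_\mu|$ determines their moduli.
\end{lemma}
\begin{proof}
By the moment bound and Jensen's inequality, $\lambda\mapsto S_\mu(\lambda G)$ is entire. This removes the bound on the amplitude. Smooth approximation of the pulses and continuity of the paths give \eqref{narrow} for $s_m\le T$. For real $k$ the semigroups are self-adjoint, so \eqref{narrow} is real analytic in $(t_1,\dots,t_m)\in(0,\infty)^m$. This removes the bound on the duration. The same steps apply to the squared modulus, which is real analytic in $\lambda\in\R$ and in the $t_j$.
\end{proof}

\subsection{Explicit formulas for short and strong encodings}\label{sec:explicit}

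In this subsection $\mu$ is impermeable. Let $\psi\in C_c^\infty(\R^d)$ and $h\in L^2(\mu)$ be such that $\operatorname{supp}\psi\subset A$ whenever $h(\omega)\neq0$. Then $(\psi*h)_\omega=\int\psi(\cdot-x)\,h_\omega(x)\,dx$ is a superposition of functions in $C_c^\infty(A)$, on which $L=-\Delta$. Fubini's theorem, justified by \eqref{bound}, gives
\begin{equation}\label{interior}
P^k_t(\psi*h)-\psi*h=\int_0^tP_s^k\Bigl(\bigl((\nabla+ik)^2\psi\bigr)*h\Bigr)\,ds .
\end{equation}
So on such functions the generator acts as in free space.

For $v\in\R^d$ and $\eps>0$, put $\eta=v/(2\eps)$ and consider the contraction semigroup
\[
W^v_\eps(s)=e^{-s\eps|\eta|^2}P_{s\eps}^{-i\eta},\qquad s\ge0 .
\]
Its generator acts on $\psi$ in \eqref{interior} as $\eps\Delta+v\cdot\nabla$. We show that its limit is transport with absorption at the wall.

\begin{proposition}\label{prop:transport}
As $\eps\to0$, $W_\eps^v(1)$ converges strongly to $\hat\tau_v=\one[[0,v]\subset A]\,\tau_v$.
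\end{proposition}
\begin{proof}
Note that $\hat\tau_v=\tau_v\one[[-v,0]\subset A]$. We split $\mathcal X$ into three sets.

\emph{The segment $[-v,0]$ lies in $A$.} Let $h$ vanish unless $[-v,0]+\ball_\delta\subset A$, and let $\psi\in C_c^\infty(\ball_\delta)$. Duhamel's formula for $s\mapsto\psi(\cdot+sv)*h$ and \eqref{interior} yield
\[
\|W^v_\eps(1)(\psi*h)-\psi(\cdot+v)*h\|\le\eps\|\Delta\psi\|_{L^1}\|h\| .
\]
Here $\psi(\cdot+v)*h=\hat\tau_v(\psi*h)$. By \eqref{convolution}, the functions $\psi*h$ approximate every $f$ that vanishes unless $[-v,0]\subset A$. This proves convergence for such $f$.

\emph{The segment $[-v,0]$ leaves $\overline A$.} For $s\in(0,1]$ and $c>0$, let $H$ be the event $\operatorname{dist}(sv,A)>2c\sqrt d$. For $\omega\in H$ and $y\in A$ we have
\[
1\le\sum_{b}\exp\Bigl(\frac c\eps\bigl(b\cdot(y-sv)-2c\bigr)\Bigr),
\]
where $b$ runs over the $2d$ signed coordinate vectors. We insert this into the kernel of $W^v_\eps(s)$ and apply \eqref{bound} with $\eta+cb/\eps$ in place of $\eta$. The result is
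\[
\|\one_HW_\eps^v(1)\|\le\|\one_HW^v_\eps(s)\|\le2d\,e^{(s-2)c^2/\eps}\to0 .
\]
Replace $v$ by $-v$ and take adjoints, using $W_\eps^{-v}(1)^*=W_\eps^v(1)$. Countably many of the events $H$ cover $\{[-v,0]\not\subset\overline A\}$. Hence $W^v_\eps(1)f\to0$ if $f$ vanishes outside this set.

\emph{The segment $[-v,0]$ lies in $\overline A$ and meets $\partial A$.} This event is null. Indeed, fix $A$ and let $Y$ be the set of $x$ for which $[x-v,x]$ has this property. For $x\in Y$, a shift by any vector in the exterior cone at a contact point moves the segment out of $\overline A$. So a truncated cone with vertex $x$ misses $Y$. Thus $Y$ has no density points and is Lebesgue null, and \eqref{average} applies.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

Let $\mu$ and $\tilde\mu$ be two random media with the same data. We treat both kinds of data in one framework by setting
\[
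\begin{array}{lll}
\nu=\mu,&\mathbb P^k_t=P_t^k&\text{if }S_\mu=S_{\tilde\mu}\text{ is assumed (Subsection \ref{sec:complex})},\\[0.5ex]
\nu=\mu\otimes\mu^-,\quad&\mathbb P^k_t=P_t^k\otimes P_t^k\quad&\text{if }|S_\mu|=|S_{\tilde\mu}|\text{ is assumed (Subsection \ref{sec:modulus})},
\end{array}
\]
and likewise for $\tilde\nu$. All operators act on $L^2(\nu)\oplus L^2(\tilde\nu)$, by the same formula on both summands. Let $\alg$ be the von Neumann algebra generated by the self-adjoint operators $\mathbb P^k_t$ with $t>0$ and $k\in\R^d$. Then
\begin{equation}\label{states}
\langle K1,1\rangle_{L^2(\nu)}=\langle K1,1\rangle_{L^2(\tilde\nu)},\qquad K\in\alg .
\end{equation}
For products of the generators, the two sides are the numbers \eqref{narrow} or their squared moduli, so \eqref{states} follows from Lemma~\ref{lem:narrow}. It extends to $\alg$ by linearity and weak continuity.

We call a measurable set \emph{observable} if its indicator belongs to $\alg$. These sets form a $\sigma$-algebra that contains all common null sets, and by \eqref{states},
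\begin{equation}\label{agree}
\nu=\tilde\nu\quad\text{on observable sets.}
\end{equation}
A function is called observable if it is measurable with respect to this $\sigma$-algebra. By the spectral theorem, a bounded measurable function is observable if and only if it belongs to $\alg$.

\subsection{Uniqueness from the complex signal}\label{sec:complex}

Superposing wave vectors localizes the displacement of a spin. More precisely, for $t>0$ and $v\in\R^d$, the operator
\[
(K_\eps^vf)(\omega)=\int p^\omega_t(0,y)\,\psi_\eps(y-v)\,f_\omega(y)\,dy
\]
is an integral of $P_t^k$ over $k\in\R^d$ against an integrable function, and so it belongs to $\alg$. Its formal limit is the weighted shift $p_t(0,v)\tau_v$. Since we do not assume any uniform bound on the propagator, we pass to this limit in two steps.

\begin{theorem}[uniqueness of walls, membranes, permeability and diffusion tensor]\label{thm:complex}
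Let $\mu$ and $\tilde\mu$ be random media in $\R^d$, $d\ge1$. If $S_\mu(G)=S_{\tilde\mu}(G)$ for all $G\in\mathbb G$, then $\mu=\tilde\mu$.
\end{theorem}
\begin{proof}
Fix $t>0$. We first show that $F(\omega)=p_t^\omega(0,0)$ is observable. The sets
\[
E_j=\{\omega:\ p^\omega_t(0,y)\le j\text{ for all }|y|<1/j\}
\]
increase to $\mathcal X$. So the bounded functions that vanish outside some $E_j$ form a core for multiplication by $F$. For such a function $f$ and $\eps<1/j$, symmetry of $p$ gives $|K^0_\eps f|\le j\|f\|_\infty$. Continuity of $p$ and the Lebesgue point property give $K_\eps^0f\to Ff$ almost surely, hence in $L^2$. Thus the self-adjoint operators $K_\eps^0$ converge to $F$ on a core, and therefore in the strong resolvent sense \cite[Theorem VIII.25]{RS}. It follows that $(F+i)^{-1}\in\alg$, so $F$ is observable.

Now let $\chi=\one[F\le j]\in\alg$. Since $\chi(\omega)\,p_t^\omega(0,y)\,\chi_\omega(y)\le j$, the operators $\chi K^v_\eps\chi$ have norm at most $j$, both in $L^2$ and in $L^\infty$. By the Lebesgue point property at $v$, they converge strongly to
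\[
K=F_j\tau_v\in\alg,\qquad F_j(\omega)=\chi(\omega)\,p^\omega_t(0,v)\,\chi_\omega(v).
\]
As $KK^*=F_j^2$, the function $F_j$ is observable, and so is its increasing limit $p_t(0,v)$. Letting $\delta\to0$ and then $j\to\infty$ in $(F_j+\delta)^{-1}K$, and using positivity of $p$ on $U\times U$, we also obtain $\tau_v\in\alg$.

For bounded observable $f$, the operator $\tau_xf\tau_x^*\in\alg$ is multiplication by $\omega\mapsto f_\omega(x)$. Applying this to truncations of $p_t(0,y-x)$, we see that $p_t(x,y)$ is observable for all $t,x,y$. These functions generate the $\sigma$-algebra of $\mathcal X$, and \eqref{agree} concludes the proof.
\end{proof}

\begin{remark}
An example singled out in \cite{LKlattice} is a connected fluid surrounding solid grains of varying shape at random positions. For a stationary arrangement, Theorem~\ref{thm:complex} gives the joint law of the shapes and positions of all grains, as seen from a typical point of the fluid.
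\end{remark}

\subsection{Uniqueness from the modulus of the signal}\label{sec:modulus}

From now on $\mu$ and $\tilde\mu$ are impermeable and $|S_\mu|=|S_{\tilde\mu}|$ on $\mathbb G$. The preceding argument no longer applies, because superposing wave vectors localizes only the sum of two displacements.

Let $\mathcal P$ be the set of all connected open sets $A\subseteq\R^d$ containing the origin. With the $\sigma$-algebra generated by the functions $A\mapsto d_A(x)$, it is a standard Borel space. For $\xi=(A,B)\in\mathcal P^2$ and $u=(x,y)\in A\times B$, we write
\[
\theta_u\xi=(A-x,B-y),\qquad \rho(\xi)=\min\{d_A(0),d_B(0)\}.
\]
A function $F$ on $\mathcal P^2$ is called \emph{shift continuous} if it is Borel and $u\mapsto F(\theta_u\xi)$ is continuous on $A\times B$ for every $\xi$. Formulas \eqref{mtp} and \eqref{convolution} hold for $\nu$ and $\tilde\nu$, with $\R^{2d}$ and $A\times B$ in place of $\R^d$ and $U$.

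\subsubsection{Observable functions of a pair of pores}

For $\phi\in C_c^\infty(\R^{2d})$, let $\phi_t$ be the solution of the free wave equation with initial data $(\phi,0)$. We need a classical uniqueness property of spherical means, cf.~\cite[Chapter VI]{CH}.

\begin{lemma}\label{lem:means}
Let $f\in L^1_{\rm loc}(\R^{2d})$ and $\delta,r>0$. If $\int f\phi_t\,du=0$ for all $\phi\in C_c^\infty(\ball_\delta)$ and $|t|<r$, then $f=0$ almost everywhere in $\ball_r$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:means}.
\end{proof}

\begin{proposition}\label{prop:observable}
The function $\rho$ is observable. Let $r>0$, $|v|\le r$ and $\chi_r=\min\{1,(\rho-3r)_+\}$. If $F$ is bounded, shift continuous and observable, then so are
\begin{equation}\label{operations}
\chi_r\cdot(F\circ\theta_{(v,v)})\qquad\text{and}\qquad\chi_r\cdot\max_{u\in\R^{2d},\,|u|\le r}F\circ\theta_u ,
\end{equation}
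both defined as zero where $\chi_r=0$.
\end{proposition}
\begin{proof}
An operator that commutes with $\mathbb P^k_t$ for real $k$ does so for complex $k$, by holomorphy. By the bicommutant theorem, $\mathbb P_t^k\in\alg$ for all $k\in\mathbb C^d$. Proposition~\ref{prop:transport} thus gives $K=\hat\tau_v\otimes\hat\tau_v\in\alg$ for every $v$, and
\[
KFK^*=\one[[0,v]\subset A\cap B]\,F\circ\theta_{(v,v)} .
\]
By the cone condition, $\rho=\inf\{|v|:v\in\Q^d,\ [0,v]\not\subset A\cap B\}$ almost surely. Taking $F=1$, we see that $\rho$ is observable. Hence so is the first function in \eqref{operations}. Boundedness and shift continuity of both functions are clear.

For the second function, fix $c\in\R$ and let
\[
E=\{F>c,\ \rho>2r\},\qquad E^r=\{\xi:\ \theta_u\xi\in E\text{ for some }u\in(A\times B)\cap\ball_r\}.
\]
By shift continuity, $E^r$ is Borel, and on $\{\rho>3r\}$ the maximum in \eqref{operations} exceeds $c$ exactly on $E^r$. So it suffices to show that $E^r$ is observable. Let $-\mathbb L$ be the generator of $\mathbb P_t^0$, and let $\mathcal K$ be the closed span of the ranges of the operators
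\[
\cos(t\sqrt{\mathbb L})\,\one_E\in\alg,\qquad |t|<r .
\]
The space $\mathcal K$ is invariant under the commutant of $\alg$, so the projection onto it belongs to $\alg$. We claim that this projection is $\one_{E^r}$. It suffices to check this on $L^2(\nu)$.

If $h$ vanishes outside $\{\rho>2r\}$ and $\phi\in C_c^\infty(\ball_{2r})$, then $\mathbb L(\phi*h)=(-\Delta\phi)*h$. This follows from \eqref{interior} by approximating $\phi$ and $h$ by sums of tensor products, since $\mathbb L$ is closed. By finite speed of propagation and uniqueness for the abstract wave equation,
\begin{equation}\label{wave}
\cos(t\sqrt{\mathbb L})(\phi*h)=\phi_t*h,\qquad\phi\in C_c^\infty(\ball_\delta),\quad\delta<r,\quad|t|<r .
\end{equation}
Let $h$ vanish outside $E$ and take $\phi=\psi_\eps$ with $\eps+|t|<r$. Then the right hand side of \eqref{wave} vanishes outside $E^r$. Letting $\eps\to0$, we find that all elements of $\mathcal K$ vanish outside $E^r$.

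Conversely, let $f\perp\mathcal K$. For $\delta<r$, let $E_\delta$ be the set of $\xi\in E$ such that $\theta_u\xi\in E$ for all $|u|\le\delta$. If $h$ vanishes outside $E_\delta$ and $\phi\in C_c^\infty(\ball_\delta)$, then $\phi*h$ vanishes outside $E$, and so $f\perp\phi_t*h$ by \eqref{wave}. By \eqref{convolution} and separability, $f_\xi$ satisfies the hypothesis of Lemma~\ref{lem:means} for almost every $\xi\in E_\delta$. The sets $E_\delta$ exhaust $E$. Hence, by \eqref{mtp},
\[
0=\int_E\int_{\ball_r}|f_\xi(u)|^2\,du\,d\nu=\int|f(\xi)|^2\,\bigl|\{u\in(A\times B)\cap\ball_r:\theta_u\xi\in E\}\bigr|\,d\nu .
\]
The set in the last integral is open, and it is nonempty for $\xi\in E^r$. Thus $f=0$ on $E^r$, which proves the claim.
\end{proof}

Let $\mathcal F$ be the smallest family of functions on $\mathcal P^2$ that contains $\arctan\rho$ and the rational constants, and is closed under sums, products, maxima of two functions, and the operations \eqref{operations} with rational $r$ and $v$. It is countable, and its members are bounded, shift continuous and observable. We write
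\[
\xi\sim\tilde\xi\quad\text{if}\quad F(\xi)=F(\tilde\xi)\text{ for all }F\in\mathcal F .
\]
Equivalent pairs can imitate each other's motions. This follows by a compactness argument of the kind used for bisimulations in \cite{HM}.

\begin{lemma}\label{lem:imitate}
Let $\xi\sim\tilde\xi$. Then $\rho(\xi)=\rho(\tilde\xi)=:\rho$, and
\begin{itemize}
\item[(i)] $\theta_{(v,v)}\xi\sim\theta_{(v,v)}\tilde\xi$ for all $v\in\R^d$ with $|v|<\rho/3$;
\item[(ii)] for every $u\in\R^{2d}$ with $|u|<\rho/3$ there is $\tilde u$ with $|\tilde u|\le|u|$ and $\theta_u\xi\sim\theta_{\tilde u}\tilde\xi$.
\end{itemize}
\end{lemma}
\begin{proof}
Assertion (i) follows from the first operation in \eqref{operations} for rational $v$, and then by continuity. For (ii), enumerate $\mathcal F$ as $F_1,F_2,\dots$ Given $m$, choose rationals $c_j$ with $|F_j(\theta_u\xi)-c_j|\le1/m$, and a rational $r<\rho/3$ with $|u|<r<|u|+1/m$. Apply the second operation to $-\max_{j\le m}|F_j-c_j|\in\mathcal F$. This gives $\tilde u_m$ with $|\tilde u_m|\le r$ and $|F_j(\theta_{\tilde u_m}\tilde\xi)-c_j|\le1/m$ for $j\le m$. Any accumulation point of $(\tilde u_m)$ has the required properties.
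\end{proof}

\subsubsection{Recovery of a pair of pores}

This part is deterministic and requires no regularity of the walls. A unit vector $n$ is a \emph{normal of $A$ at $x\in A$} if $d_A(x)<\infty$ and $x-d_A(x)n\notin A$. By the triangle inequality, this is equivalent to $d_A(x-tn)=d_A(x)-t$ for small $t>0$. At the points $x-tn$ with $0<t<d_A(x)$, the vector $n$ is the only normal. We call such points \emph{regular}. Limits of normals at points $x_j\to x\in A$ are normals at $x$. Wherever $d_A$ is differentiable in $A$, its gradient is a normal.

\begin{lemma}\label{lem:product}
Let $\R^d=V_+\oplus V_-$ be an orthogonal decomposition. If all normals of $A\in\mathcal P$ lie in $V_+\cup V_-$, then $A=A_+\times A_-$ with $A_\pm\subseteq V_\pm$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:product}.
\end{proof}

The next result is the main step. The idea is that the distance to the nearer wall can grow at unit speed in only one way, which reveals the pore to which that wall belongs. We then keep one point close to its wall and let the other point explore its pore.

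\begin{proposition}\label{prop:pairs}
If $(A,B)\sim(\tilde A,\tilde B)$, then there is an orthogonal decomposition $\R^d=V_+\oplus V_-$, possibly trivial, and there are sets $A_\pm,B_\pm\subseteq V_\pm$ such that
\[
A=A_+\times A_-,\quad B=B_+\times B_-,\qquad\tilde A=A_+\times B_-,\quad\tilde B=B_+\times A_- .
\]
\end{proposition}
\begin{proof}
Let $\cR$ be the set of all $\bp=(x,y,\tilde x,\tilde y)\in A\times B\times\tilde A\times\tilde B$ such that $(A-x,B-y)\sim(\tilde A-\tilde x,\tilde B-\tilde y)$. It contains $0$, and on $\cR$,
\begin{equation}\label{rho}
\rho(\bp):=\min\{d_A(x),d_B(y)\}=\min\{d_{\tilde A}(\tilde x),d_{\tilde B}(\tilde y)\}.
\end{equation}
By \eqref{rho} and shift continuity, a limit of points of $\cR$ with $(x,y)\in A\times B$ belongs to $\cR$. We refer to this as closedness of $\cR$. Put $c(v)=(v,v,v,v)$. Iterating Lemma~\ref{lem:imitate}(i) gives
\begin{equation}\label{common}
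\bp\in\cR,\quad[x,x+v]\subset A,\quad[y,y+v]\subset B\quad\Longrightarrow\quad\bp+c(v)\in\cR .
\end{equation}

\emph{Step 1: motions with a unique imitation.}
Call $\bp\in\cR$ \emph{regular with normal $n$} if $d_A(x)\ne d_B(y)$ and the point with the smaller distance is regular with normal $n$. Suppose, say, that $\delta=d_B(y)<d_A(x)$. For small $t>0$, the shift $u=(0,tn)$ raises $\rho$ to $\delta+t$. By Lemma~\ref{lem:imitate}(ii), there is $(\tilde u_1,\tilde u_2)$ with $\bp+(0,tn,\tilde u_1,\tilde u_2)\in\cR$ and
\[
|\tilde u_1|^2+|\tilde u_2|^2\le t^2,\qquad\min\{d_{\tilde A}(\tilde x+\tilde u_1),d_{\tilde B}(\tilde y+\tilde u_2)\}=\delta+t .
\]
One of $d_{\tilde A}(\tilde x)$, $d_{\tilde B}(\tilde y)$ equals $\delta$, say the second. Then $|\tilde u_2|=t$, $\tilde u_1=0$ and $d_{\tilde A}(\tilde x)>\delta$. If $\tilde n$ is any normal of $\tilde B$ at $\tilde y$, then $|\delta\tilde n+\tilde u_2|\ge\delta+t$, which forces $\tilde u_2=t\tilde n$. The shift $c(tn)$ also raises $\rho$ to $\delta+t$, so $|\delta\tilde n+tn|\ge\delta+t$ and $\tilde n=n$. Thus $\tilde y$ is regular with normal $n$.

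An imitation of the shift $(0,-tn)$ must lower $\rho$ by $t$. Since $d_{\tilde A}(\tilde x)>\delta$, it must lower $d_{\tilde B}(\tilde y)$ by $t$, and so it equals $(0,-tn)$.

The other cases are analogous. Hence regularity and the normal can equally be read off from $(\tilde x,\tilde y)$. Call a regular $\bp$ \emph{positive} if the two minima in \eqref{rho} are attained at $x,\tilde x$ or at $y,\tilde y$, and \emph{negative} otherwise. Put
\[
m(\bp)=(n,0,n,0)\ \text{ if $\bp$ is positive},\qquad m(\bp)=(n,0,0,n)\ \text{ if $\bp$ is negative}.
\]
Together with \eqref{common}, we have shown that $\bp+t\,m(\bp)\in\cR$ for small $|t|$. The admissible size of $t$ depends only on the position of that one of $x,y$ which attains the minimum, and on a lower bound for $|d_A(x)-d_B(y)|$.

\emph{Step 2: local invariance of $\cR$.}
For $\bp\in\cR$, let $I(\bp)\subseteq\R^{4d}$ be the span of $c(\R^d)$ and of all vectors $m(\bp+c(v))$ with $|v|<\rho(\bp)$ and $\bp+c(v)$ regular. We claim that for each $\bp\in\cR$ there is $\eps>0$ such that
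\begin{equation}\label{local}
\bq\in\cR,\quad\bw\in I(\bp),\quad|\bq-\bp|<\eps,\quad|\bw|<\eps
\quad\Longrightarrow\quad\bw\in I(\bq),\quad\bq+\bw\in\cR .
\end{equation}
It suffices to check this for multiples of each of finitely many generators, and then to compose the motions. For $c(\R^d)$ it follows from \eqref{common}. Let $\bp+c(v)$ be regular, say with the minimum attained at its second component. For $\bq\in\cR$ near $\bp$, choose $v'$ near $v$ such that $\bq+c(v')$ has that same second component. Then $\bq+c(v')$ is regular with the same normal. It has the same sign, since the inequalities involved are strict. Now move it by Step~1 and shift back by \eqref{common}.

\emph{Step 3: the decomposition of $\R^d$.}
Call a segment $[\bp,\bp+\bw]\subset\cR$ \emph{admissible} if $\bw\in I(\bq)$ for all its points $\bq$. Let $\cO$ be the set of points joined to $0$ by polygons made of admissible segments. The segments in \eqref{common} are admissible. By \eqref{local} and compactness, a sufficiently small translate of an admissible polygon is admissible if it starts in $\cR$. Translating a polygon from $\bq$ to $\bp$, we conclude that
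\begin{equation}\label{carry}
\bp,\bq\in\cO,\quad\bw\in I(\bq)\quad\Longrightarrow\quad\bp+s\bw\in\cO\ \text{ for small }|s| .
\end{equation}
Let $V_-$ be the span of the normals of all negative regular points of $\cO$. Let $V_+=V_-^\perp$, and let $\Pi_\pm$ be the orthogonal projections onto $V_\pm$.

The normal $n'$ of any positive regular point of $\cO$ lies in $V_+$. Indeed, let $\bp\in\cO$ be negative with normal $n$. By \eqref{carry}, $\bp+s(n',0,n',0)\in\cR$ for small $|s|$. This moves exactly one of the two points at which the minima in \eqref{rho} are attained. The other one keeps $\rho$ constant, so $\rho\le|\rho n+sn'|$ for small $s$ of either sign. Hence $n\cdot n'=0$.

Consequently, all spaces $I(\bq)$ with $\bq\in\cO$, and therefore $\cO$ itself, lie in the graph of the linear map
\begin{equation}\label{Psi}
\Psi(x,y)=(\Pi_+x+\Pi_-y,\ \Pi_+y+\Pi_-x).
\end{equation}
The projection of $I(\bp)$ to the first two components depends only on $(x,y)$. It is the span $J(x,y)$ of the diagonal of $\R^d\times\R^d$ and of the relevant vectors $(n,0)$, and it is defined in this way on all of $A\times B$. We have the following lifting property.
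\begin{itemize}
\item[(L)] Let $(z,\Psi z)\in\cO$ and $[z,z+w]\subset A\times B$, and suppose that $w\in J(z')$ for all $z'\in[z,z+w]$. Then $(z+w,\Psi(z+w))\in\cO$.
\end{itemize}
To see this, put $\bw=(w,\Psi w)$ and $\bq_t=(z,\Psi z)+t\bw$. Let $t\in[0,1]$ lie in the closure of $\{s\in[0,1]:\bq_s\in\cO\}$. Then $\bq_t\in\cR$ by closedness. By \eqref{local}, $I(\bq_t)\subseteq I(\bq_s)$ for nearby $\bq_s\in\cO$. So $I(\bq_t)$ lies in the graph of $\Psi$, and hence it contains $\bw$. By \eqref{local} again, the segment is admissible near $\bq_t$ and lies in $\cO$ there. Thus $\{s\in[0,1]:\bq_s\in\cO\}$ is open and closed, which proves (L).

\emph{Step 4: normals met along $\cO$.}
Call $n$ \emph{active} at $\bp\in\cR$ if it is a normal at one of the points $x,y$ that attain the minimum in \eqref{rho}. We claim that
\begin{equation}\label{active}
n\text{ is active at }\bp\in\cR\cap\overline\cO\quad\Longrightarrow\quad n\in V_+\cup V_- .
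\end{equation}
After replacing $\bp$ by $\bp-c(tn)$ with small $t>0$, the points attaining the minimum are regular and $n$ is the only active normal. Active normals at points tending to $\bp$ then tend to $n$. Since $V_+\cup V_-$ is closed, it suffices to consider $\bp\in\cO$.

If $d_A(x)\neq d_B(y)$, then $\bp$ is regular and Step~3 gives the claim. Suppose that $d_A(x)=d_B(y)$ and $n\notin V_+$. Then some negative regular point of $\cO$ has a normal $n'$ with $n\cdot n'\ne0$. By \eqref{carry}, $\bp+s(n',0,0,n')\in\cO$ for small $|s|$. If $s\,n\cdot n'<0$, then $d_A(x+sn')\le|\rho n+sn'|<d_B(y)$. So the previous case applies to these points, and $s\to0$ proves \eqref{active}.

\emph{Step 5: exploration of $A$.}
We show that every $x_1\in A$ is the first component of a point of $\cO$, and that every normal $n$ of $A$ at $x_1$ is active at some point of $\cR\cap\overline\cO$.

Suppose first that $d_A(x)\le d_B(y)$ throughout $\cO$. Then \eqref{common} lets us follow any polygon in $A$ that starts at $0$, because $d_B\ge d_A>0$ along the way. Hence $c(x_1)\in\cO$, and $n$ is active there.

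Otherwise, some point of $\cO$ satisfies $d_B(y)<d_A(x)$. For $y\in B$, let $N(y)$ be the span of all normals of $B$ at points of $y+\ball_\eps$. This space is independent of $\eps$ for small $\eps>0$. It has three properties.
\begin{itemize}
\item $N(y')\subseteq N(y)$ for $y'$ near $y$.
\item Near $y$, both $d_B$ and $N$ are constant in the directions $N(y)^\perp$, because $\nabla d_B\in N(y)$ almost everywhere near $y$.
\item If $d_B(y)<d_A(x)$, then $N(y)\times\{0\}\subseteq J(x,y)$, because a normal at any point is also the normal at regular points arbitrarily close to it.
\end{itemize}
By the third property and (L), we can move $y$ towards its wall along a normal while $x$ stays fixed. So we may assume that $d_B(y)=\delta$ is as small as we wish.

Now let $[x,x+b]\subset\{d_A>\delta\}$, and let $b'$ be the orthogonal projection of $b$ onto $N(y)^\perp$. Let $t^*$ be the supremum of all $t\in[0,1]$ such that $d_B=\delta$ and $N=N(y)$ on $[y,y+tb']$. Then $t^*>0$, $d_B(y+t^*b')=\delta$ and $N(y+t^*b')\supseteq N(y)$. The vector $(b,b')=(b',b')+(b-b',0)$ lies in $J(x+tb,y+tb')$ for $0\le t\le t^*$. By (L) we reach $(x+t^*b,y+t^*b')$ within $\cO$. If $t^*<1$, then $N(y+t^*b')$ is strictly larger than $N(y)$, and we repeat the construction. After at most $d$ repetitions the first component has reached $x+b$. The second one has moved by at most $|b|$ and still has distance $\delta$ from its wall.

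For $\delta$ less than the minimum of $d_A$ on a polygon from $x$ to $x_1$, we thus reach $x_1$. From there we reach $x_1-tn$ for all $0<t<d_A(x_1)-\delta$, with bounded second components. Let $t\nearrow d_A(x_1)-\delta$ along a subsequence. By \eqref{Psi} and closedness, we obtain a point of $\cR\cap\overline\cO$ with $d_A(x)=d_B(y)=\delta$ at which $n$ is active.

\emph{Step 6: conclusion.}
The construction of $\cO$ and $V_\pm$ is unchanged if we exchange the two pairs, or reverse the order within both pairs. So Steps~4 and~5 apply to each of $A,B,\tilde A,\tilde B$. By Lemma~\ref{lem:product}, each of these sets is the product of its projections onto $V_+$ and $V_-$. Every point of each of them is a component of a point of $\cO$, and $\cO$ lies in the graph of \eqref{Psi}. Therefore $\Pi_+A=\Pi_+\tilde A$, $\Pi_-B=\Pi_-\tilde A$, $\Pi_+B=\Pi_+\tilde B$ and $\Pi_-A=\Pi_-\tilde B$.
\end{proof}

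\subsubsection{Recovery of the law of the pore}

It remains to deal with the exchange of factors in Proposition~\ref{prop:pairs}. For $A\in\mathcal P$, divide the set of all its normals into the classes of the equivalence relation generated by non-orthogonality. The spans $N_1,\dots,N_\ell$ of these classes are mutually orthogonal. We call $C_j=A+N_j^\perp$ the \emph{factors} of $A$, and $\dim N_j$ the \emph{rank} of $C_j$. A factor of rank one is a slab or a half-space.

The normals of an orthogonal product $A_+\times A_-$ are those of $A_+$ together with those of $A_-$. By Lemma~\ref{lem:product}, $A$ is the product of its projections onto $N_1,\dots,N_\ell$ and $N_0=(\sum_{j\ge1}N_j)^\perp$. The last projection has no normals, so it equals $N_0$. Hence $A=\bigcap_jC_j$. It also follows that the factors of $A_+\times A_-$ are those of $A_+\times V_-$ together with those of $V_+\times A_-$. Proposition~\ref{prop:pairs} therefore implies that
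\begin{equation}\label{list}
\text{equivalent pairs have the same combined list of factors, with multiplicities.}
\end{equation}
The factors depend measurably on $A$. Indeed, one can measurably select a normal at each rational point of $A$. The selected normals are dense in the set of all normals, so they determine the spaces $N_j$.

\begin{lemma}\label{lem:slabs}
The list of factors of rank one has the same law under $\mu$ and under $\mu^-$.
\end{lemma}
\begin{proof}
Let $\sigma_A$ be isometries of $\R^d$ that depend measurably on $A$ and satisfy $\sigma_A(A)\subseteq A$ and $\sigma_{A-y}(x-y)=\sigma_A(x)-y$. For $f\ge0$, apply \eqref{mtp} to
\[
F(\omega,x)=f_\omega(\sigma_A(0))\,e^{-a|\sigma_A(0)-x|}/Z_\omega(\sigma_A(0)).
\]
With \eqref{average} this gives
\[
\int f(\theta_{\sigma_A(0)}\omega)\,d\mu=\int\!\!\int_Af_\omega(\sigma_A(x))\,w_\omega(\sigma_A(x))^2\,dx\,d\mu\le\int f\,d\mu .
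\]
Both sides are integrals with respect to probability measures, so the map $A\mapsto A-\sigma_A(0)$ preserves $\mu$.

First let $\sigma_A$ be the translation by the sum of the inner normals of all half-space factors. This raises the sum of the distances from the origin to their walls by the number of these factors. Since the law is preserved, there are almost surely no such factors. Next let $\sigma_A$ be the composition of the reflections in the mid-planes of all slab factors. Then $A-\sigma_A(0)$ arises from $A$ by replacing each slab factor $C$ by $-C$, which proves the assertion.
\end{proof}

We impose the condition
\begin{equation}\label{onefactor}
\text{almost surely, $A$ has at most one factor of rank at least two.}
\end{equation}
It holds automatically for $d\le3$. It also holds in any dimension if the walls are $C^1$, since a domain with two or more factors has a right-angled edge.

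\begin{theorem}[uniqueness of the pore space from the modulus of the signal]\label{thm:modulus}
Let $\mu$ and $\tilde\mu$ be impermeable random media in $\R^d$. Assume that $d\le3$ or, more generally, that both satisfy \eqref{onefactor}. If
\[
|S_\mu(G)|=|S_{\tilde\mu}(G)|\qquad\text{for all }G\in\mathbb G,
\]
then the law of $A$ under $\tilde\mu$ equals the law of $A$ or the law of $-A$ under $\mu$.
\end{theorem}
\begin{proof}
Let $\mathcal P_0\subseteq\mathcal P$ be the Borel set of pores with at most one factor of rank at least two. Let $C(A)$ be that factor, or $\R^d$ if there is none. For a bounded Borel function $g\ge0$ on $\mathcal P$, put
\[
e_g(A)=\exp\Bigl(-\sum_{C_j\text{ of rank one}}g(C_j)\Bigr).
\]
Let $\alpha_g$ and $\beta_g$ be the images of $e_g\,\mu$ and $e_g\,\mu^-$ under $C$, and define $\tilde\alpha_g$, $\tilde\beta_g$ likewise.

By \eqref{list}, for Borel sets $E,E'\subseteq\mathcal P$, the function
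\[
e_g(A)\,e_g(B)\Bigl(\one_E(C(A))\one_{E'}(C(B))+\one_{E'}(C(A))\one_E(C(B))\Bigr)
\]
takes the same value at equivalent pairs in $\mathcal P_0^2$. Blackwell's theorem \cite[(14.16)]{Kechris} states that on a standard Borel space, a Borel function which is constant on the joint level sets of countably many Borel functions is measurable with respect to the $\sigma$-algebra they generate. Applied to $\mathcal F$, it shows that the function above is observable. By \eqref{agree},
\begin{equation}\label{symmetrized}
\alpha_g\otimes\beta_g+\beta_g\otimes\alpha_g=\tilde\alpha_g\otimes\tilde\beta_g+\tilde\beta_g\otimes\tilde\alpha_g .
\end{equation}
By Lemma~\ref{lem:slabs} and \eqref{symmetrized}, all four measures have the same positive mass. Taking a marginal gives $\alpha_g+\beta_g=\tilde\alpha_g+\tilde\beta_g$. Then \eqref{symmetrized} gives $(\alpha_g-\beta_g)^{\otimes2}=(\tilde\alpha_g-\tilde\beta_g)^{\otimes2}$, so the two differences agree up to sign. Thus for each $g$,
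\[
\tilde\alpha_g=\alpha_g\qquad\text{or}\qquad\tilde\alpha_g=\beta_g .
\]
One of these alternatives holds for all $g$. Otherwise there are $g,g'$ and sets $E,E'$ with $\tilde\alpha_g(E)\neq\alpha_g(E)$ and $\tilde\alpha_{g'}(E')\neq\beta_{g'}(E')$. Along the segment $(1-s)g+sg'$ both differences are analytic in $s$. So both are nonzero for some $s\in[0,1]$, a contradiction.

A finite point process is determined by its Laplace functional. Hence $C(A)$ and the factors of rank one have the same joint law under $\tilde\mu$ as under $\mu$, or the same as under $\mu^-$. Since $A$ is the intersection of its factors, the assertion follows.
\end{proof}

\begin{remark}\label{rem:sharp}
The reflection cannot be excluded, since $S_{\mu^-}=\overline{S_\mu}$. Without \eqref{onefactor}, the bound $d\le3$ is sharp. For $d\ge4$ and an open triangle $\Theta\subset\R^2$, consider the pores
\[
\Theta\times\Theta\times(0,1)^{d-4}\qquad\text{and}\qquad\Theta\times(-\Theta)\times(0,1)^{d-4},
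\]
each with uniformly distributed origin. Their signals are products that differ by conjugation of one factor, so the moduli agree. The pores are not related by a translation or a point reflection. The same construction is known from the covariogram problem \cite{Bianchi}.
\end{remark}

\begin{remark}\label{rem:antisymmetric}
Gradients with $G(T-t)=-G(t)$ give real signals, and the pore imaging sequences in \cite{LKSS,SWC,KL,LKprofiles} break this antisymmetry. For uniqueness of a single bounded impermeable pore in dimension $d\le3$, this is not necessary. In that case $P_s^0$ converges strongly to the projection onto the constants as $s\to\infty$. With $K=P^{k_1}_{t_1}\cdots P_{t_m}^{k_m}$, the number $\langle K^*P^0_sK1,1\rangle$ is the signal of an antisymmetric pulse train, and it tends to $|\langle K1,1\rangle|^2$. These are the only data used in the proof of Theorem~\ref{thm:modulus}. So the antisymmetric pulse trains determine the pore up to translation and point reflection.
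\end{remark}

\appendix
\section{Auxiliary proofs}

\subsection{Proof of Lemma~\ref{lem:propagator}}\label{app:propagator}

The set $Q=\{x\in\Q^d:p_1(x,x)>0\}=U\cap\Q^d$ is dense in $A$. By the cone condition, an open ball $\ball$ lies in $A$ if and only if $Q\cap\ball$ is dense in $\ball$. We claim that such a ball lies in $U$ if and only if all functions $p_t(x,\cdot)$ with rational $t$ and $x\in Q$ are uniformly continuous on $Q\cap\ball'$ for every smaller concentric ball $\ball'$.

Necessity is clear. Conversely, suppose that the condition holds and that $\ball$ meets $\Gamma$. Then $\ball$ meets $\Gamma_0$, and none of these functions has a jump on $\Gamma_0\cap\ball$. Their span is dense in the form domain. Indeed, if $u$ is orthogonal to all of them in the form inner product, then the continuous function $(1+L)e^{-tL}u$ vanishes on $Q$, so $u=0$. By continuity of traces, no element of the form domain has a jump on $\Gamma_0\cap\ball$. This is false: consider a smooth bump function at a point of $\Gamma_0\cap\ball$, set to zero on one side.

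Both criteria involve countably many conditions. Applied to rational balls, they determine $A$ and $U$ measurably. Continuity then determines $p$ and gives the asserted joint measurability. The semigroup determines $\mathcal E$. Testing $\mathcal E$ with functions in $C_c^\infty(U)$ determines $D$, and the one-sided bump functions then determine $\kappa$. \qed

\subsection{Proof of Lemma~\ref{lem:means}}\label{app:means}

Let $\mathcal D$ be the set of smooth functions $b$ on $[0,\infty)$ with compact support in $[0,r^2)$. For $b\in\mathcal D$, let $\beta(t)$ be the integral of $b(|u|^2)$ over the hyperplane $u_1=t$. Then $\beta$ is even and supported in $(-r,r)$. Taking Fourier transforms shows that $\int\beta(t)\phi_t\,dt$ is the convolution of $b(|\cdot|^2)$ with $\phi$. Letting $\phi$ tend to $\partial^\gamma\delta_0$, we obtain
\[
\int f(u)\,\partial^\gamma\bigl(b(|u|^2)\bigr)\,du=0\qquad\text{for all multi-indices }\gamma .
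\]
The derivative equals $2^{|\gamma|}u^\gamma b^{(|\gamma|)}(|u|^2)$ plus terms $u^{\gamma'}b_{\gamma'}(|u|^2)$ with $|\gamma'|<|\gamma|$ and $b_{\gamma'}\in\mathcal D$. Differentiation maps $\mathcal D$ onto itself. So induction on $|\gamma|$ gives $\int f(u)\,b(|u|^2)\,u^\gamma\,du=0$ for all $\gamma$ and all $b\in\mathcal D$. A compactly supported integrable function with vanishing moments is zero. \qed

\subsection{Proof of Lemma~\ref{lem:product}}\label{app:product}

We may assume $V_\pm\neq\{0\}$. For $x=(x_+,x_-)\in A$, let $r_\pm(x)\in(0,\infty]$ be the distance from $x$ to $(x+V_\pm)\setminus A$. We first show that
\begin{equation}\label{box}
\{y:\ |y_+-x_+|<r_+(x),\ |y_--x_-|<r_-(x)\}\subseteq A .
\end{equation}
Otherwise, for some finite $s_\pm\le r_\pm(x)$, the function
\[
\Phi(y)=\max\{s_+^2-|y_+-x_+|^2,0\}\,\max\{s_-^2-|y_--x_-|^2,0\}
\]
has a positive maximum over $\R^d\setminus A$, attained at a point $y$. By definition of $r_\pm$, we have $y_+\neq x_+$ and $y_-\neq x_-$. So both components of $\nabla\Phi(y)$ are nonzero. The set $\{\Phi>\Phi(y)\}$ lies in $A$, and it contains a small ball that touches $y$ and has its center in the direction $\nabla\Phi(y)$. Hence $\nabla\Phi(y)/|\nabla\Phi(y)|$ is a normal of $A$ outside $V_+\cup V_-$, a contradiction.

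By \eqref{box}, $r_+(x_+,y_-)\ge r_+(x)$ for $y_-$ near $x_-$. Exchanging the two points gives equality. So $r_+(x_+,\cdot)$ is constant on the connected component $Y(x)$ of $\{y_-:(x_+,y_-)\in A\}$ that contains $x_-$. It follows that $\{y_+\}\times Y(x)\subseteq A$ whenever $|y_+-x_+|<r_+(x)$. Thus $Y(y)\supseteq Y(x)$ for $|y-x|<d_A(x)/2$, and exchanging the two points again gives equality. Since $A$ is connected, $Y(x)=A_-$ is independent of $x$. Therefore $A=A_+\times A_-$, where $A_+$ is the projection of $A$ onto $V_+$. \qed

\end{document}
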